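\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frd}{\mathfrak{d}}
\newcommand{\fro}{\mathfrak{o}}
\newcommand{\frmm}{\mathfrak{m}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frp}{\mathfrak{p}}
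\newcommand{\MI}[1]{\mathcal{J}(\omega_X,\,{#1})}
\newcommand{\DB}[1]{\underline{\Omega}^0_{#1}}
\newcommand{\dten}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\title[Symbolic powers on singular varieties]
{Symbolic Powers on Varieties with Rational and Du Bois Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Ein, Lazarsfeld and Smith \cite{ELS} discovered that on a smooth variety
the symbolic and ordinary powers of an ideal are related by a bound
depending only on codimension. We show here that for ideals of finite
projective dimension their bound survives on every variety with rational
singularities, and that with a loss of one it survives on every Du Bois
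variety. Without some restriction on the singularities there is no such
bound at all.

By a variety we mean a reduced separated scheme of finite type over
$\CC$, possibly reducible. The questions are local, so let $X=\Spec R$
be an affine variety. If $\frq\subseteq R$ is an ideal with associated
primes $\frp_1,\dots,\frp_h$, embedded ones included, its symbolic powers
are
\[
\frq^{(k)}\ =\ \big\{\, f\in R \ \mid\ f\in \frq^kR_{\frp_i}
\ \text{ for } i=1,\dots,h \,\big\}.
\]
Suppose that each $\frp_i$ has height $\le e$. When $X$ is smooth one has
$\frq^{(me)}\subseteq\frq^m$ for all $m$, by \cite{ELS} and the work of
Hochster and Huneke \cite{HH}. This is now known in all regular rings
\cite{MS}, \cite{Murayama}.

The inclusion fails for a ruling of a quadric cone. On a singular variety
one can therefore either insert a power of the Jacobian ideal growing
with $m$, as in \cite{HH} and \cite{Takagi}, or restrict the ideals. A
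natural restriction is that $\frq$ have finite projective dimension,
which is automatic on a smooth variety. Under this hypothesis Hochster
and Huneke \cite[Theorem 1.1]{HH} proved that $\frq^{(me)}$ lies in the
\emph{tight closure} of $\frq^m$; see \cite{GMS} for related results in
characteristic $p$. This gives an actual inclusion on log terminal
varieties, where ideals are tightly closed. Our main result goes well
past that case.

\begin{theoremA}
Let $\frq\subseteq\OO_X$ be an ideal of finite projective dimension whose
associated primes have height $\le e$, and let $m\ge1$.
\begin{itemize}
\item[(i).] If $X$ has rational singularities, then
$\frq^{(me)}\subseteq\frq^m$.
\item[(ii).] If $X$ has Du Bois singularities, then
$\frq^{(me+1)}\subseteq\frq^m$.
\end{itemize}
\end{theoremA}

\noindent In (ii) the variety need not be normal, Cohen--Macaulay or
equidimensional. By \cite{KK} it may be any log canonical variety. On the
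other hand, for every $N$ we exhibit an isolated complete intersection
singularity of dimension three carrying a radical ideal $\frq$ of height
two and finite projective dimension with
$\frq^{(N)}\not\subseteq\frq^2$ (Theorem \ref{Failure}). So the tight
closure cannot be dropped from the theorem of Hochster and Huneke.

Neither of the usual proofs reaches Theorem A. The one in \cite{ELS}
rests on the subadditivity of multiplier ideals, which fails on singular
varieties \cite{TW}. The one in \cite{HH} yields an actual inclusion when
the Frobenius map splits sufficiently well. But the cone over a
sufficiently positive embedding of a surface of general type with
$p_g=q=0$ has rational singularities, and it is not Frobenius split
modulo any large prime.

Our method is to extract a root $g=f^{1/m}$ of an element $f$ of the
symbolic power, and to prove that $g$ belongs to $\frq$ in a derived
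sense. Derived membership is multiplicative for formal reasons, and the
hypothesis on $X$ lets one descend from it to ordinary membership. For
rational singularities the argument extends the abstract Theorem B of
\cite{ELS}, with multiplier ideals replaced by multiplier submodules of
the canonical sheaf.

\begin{theoremB}
Let $X$ be irreducible with rational singularities, let $\fra_\bullet$ be
a graded family of ideals on $X$, and let $\frb$ be an ideal of finite
projective dimension. If
$\MI{\Vert\fra_\ell\Vert}\subseteq\frb\cdot\omega_X$, then
\[
\fra_{m\ell}\ \subseteq\ \frb^m\qquad\text{for all } m\ge1 .
\]
\end{theoremB}

\noindent This property characterizes rational singularities among normal
Cohen--Macaulay ones (Remark \ref{Converse}).

Several of the ingredients come from earlier work. Roots of elements of
symbolic powers are used in mixed characteristic in \cite{MS} and
\cite{Murayama}. The idea of treating the derived direct image from a
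resolution as a Cohen--Macaulay object goes back to Roberts
\cite{Roberts}, and derived membership in such complexes is studied as a
closure operation in \cite{EMRS}. The link between rational singularities
and splittings in the derived category is due to Kov\'acs \cite{Kovacs2}
and Bhatt \cite{Bhatt}, and that between multiplier modules and traces to
Blickle, Schwede and Tucker \cite{BSTucker}. The local step in the proof
of Theorem A(ii) is a variant of the Brian\c con--Skoda theorem of Ma,
McDonald, R.G. and Schwede \cite{MMRS}.

The limits of these results should be stated plainly. They add nothing to
\cite{ELS} and \cite{HH} on a smooth variety, they do not concern ideals
of infinite projective dimension, and we do not know whether the extra
$1$ in Theorem A(ii) is needed.

Derived membership is introduced in \S1 and compared there with
multiplier modules. In \S2 we treat rational singularities and give the
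counterexample. Du Bois singularities occupy \S3.

\section{Derived Membership and Multiplier Modules}

Throughout, $X=\Spec R$ is an affine variety. A \emph{complex} is an
object of the derived category of $R$ with bounded, finitely generated
cohomology. We identify coherent sheaves on $X$ with $R$-modules.

\begin{definition}
Given a complex $B$ and an ideal $\frb\subseteq R$, put
\begin{align*}
\frb * B\ &=\ \im\big(H^0(\frb\dten B)\lra H^0(B)\big)\\
&=\ \ker\big(H^0(B)\lra H^0(R/\frb\dten B)\big).
\end{align*}
We call $B$ \emph{deep} if for every prime $\frp\subseteq R$ the local
cohomology $H^i_{\frp}(B_\frp)$ vanishes for $i<\depth R_\frp$.
\end{definition}

The formation of $\frb*B$ commutes with localization, and a morphism
$B\to B'$ carries $\frb*B$ into $\frb*B'$. If $B$ is a module then
$\frb*B=\frb B$. The hypothesis of finite projective dimension enters
mainly through the following form of the acyclicity lemma.

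\begin{lemma}\label{Unmixed}
Let $B$ be a deep complex and $\frb$ an ideal of finite projective
dimension. Then $C=R/\frb\dten B$ has no cohomology in negative degrees,
and
\[
\Ass H^0(C)\ \subseteq\ \Ass(R/\frb).
\]
In particular an element of $H^0(B)$ lies in $\frb*B$ as soon as it does
so after localizing at each associated prime of $\frb$.
\end{lemma}

\begin{proof}
We may assume $C\neq0$. Let $\frp\supseteq\frb$ be a prime. By the
Auslander--Buchsbaum formula, $(R/\frb)_\frp$ has a free resolution of
length $\depth R_\frp-\depth(R/\frb)_\frp$. As $B$ is deep, it follows
that
\[
H^i_\frp(C_\frp)=0\qquad\text{for } i<\depth (R/\frb)_\frp .
\]
Now let $j$ be the least integer with $H^j(C)\ne0$, and take
$\frp\in\Ass H^j(C)$. Then
$H^j_\frp(C_\frp)=H^0_\frp\big(H^j(C)_\frp\big)\neq0$, so
$j\ge\depth(R/\frb)_\frp$. Thus $j\ge0$, and if $j=0$ then $\frp$ is
associated to $R/\frb$. The last assertion follows because an element of
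a module is zero if it vanishes at every associated prime.
\end{proof}

By an \emph{algebra} we shall mean a complex $B$ together with morphisms
$R\to B$ and $B\dten B\to B$ which make $H^0(B)$ a commutative
$R$-algebra. For instance $\RR\pi_*\OO_Z$, with its cup product, is an
algebra for any proper morphism $\pi:Z\to X$.

\begin{lemma}\label{Multiplicative}
Let $B$ be an algebra, and let $\frb,\frc\subseteq R$ be any ideals.
\begin{itemize}
\item[(i).] $(\frb*B)\cdot(\frc*B)\ \subseteq\ (\frb\frc)*B$.
\item[(ii).] Let $\sigma:B\to R$ be a morphism with $\sigma(1)=c$. If
$f\in R$ and $f=g^m$ in $H^0(B)$ for some $g\in\frb*B$, then
$cf\in\frb^m$.
\end{itemize}
\end{lemma}

\begin{proof}
Elements of $\frb*B$ and $\frc*B$ come from morphisms $R\to\frb\dten B$
and $R\to\frc\dten B$. Their product comes from the composition
\[
R\ \lra\ (\frb\dten\frc)\dten(B\dten B)\ \lra\ \frb\frc\dten B .
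\]
This proves (i). In (ii) we get $f\in\frb^m*B$, and therefore
$cf=\sigma(f)$ lies in $\frb^m*R=\frb^m$.
\end{proof}

For the rest of this section assume that $X$ is normal and irreducible.
Let $\fra\ne0$ be an ideal and $\mu:X'\to X$ a log resolution, with
$\fra\cdot\OO_{X'}=\OO_{X'}(-F)$. For rational $c>0$ the \emph{multiplier
module} is
\[
\MI{c\cdot\fra}\ =\ \mu_*\OO_{X'}\big(K_{X'}-[\,cF\,]\big)
\ \subseteq\ \omega_X .
\]
It is independent of $\mu$ and increases with $\fra$, and we define it to
be zero when $\fra=0$. No $\mathbf{Q}$-Gorenstein hypothesis is needed.

A \emph{graded family} $\fra_\bullet$ consists of ideals $\fra_k$, $k\ge
1$, with $\fra_k\fra_\ell\subseteq\fra_{k+\ell}$ and $\fra_k\neq0$ for
$k\gg0$. The modules $\MI{\frac1p\cdot\fra_{p\ell}}$ increase when $p$ is
replaced by a multiple. So, as in \cite[\S1]{ELS}, one of them contains
all the others. It is denoted by $\MI{\Vert\fra_\ell\Vert}$.

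The next statement is our substitute for subadditivity.

\begin{proposition}\label{Root}
Assume that $X$ is also Cohen--Macaulay. Let $0\neq f\in R$, and let
$\pi:Z\to X$ be a projective, generically finite, surjective morphism
from a smooth irreducible variety on which $f=g^m$ for some regular
function $g$. If $\frb$ has finite projective dimension and
\[
\MI{\tfrac1m\cdot(f)}\ \subseteq\ \frb\cdot\omega_X ,
\]
then $g\in\frb*\RR\pi_*\OO_Z$.
\end{proposition}

\begin{proof}
Write $B=\RR\pi_*\OO_Z$ and $N=\pi_*\omega_Z$. The higher direct images
of $\omega_Z$ vanish by the theorem of Grauert and Riemenschneider. So
Grothendieck duality gives
\[
B\ \cong\ \RR\!\Hom_R(N,\omega_X),
\]
and under this isomorphism $g$ becomes the homomorphism
$\eta\mapsto\Tr(g\eta)$. The module $\omega_X$ is maximal
Cohen--Macaulay, hence deep, so by Lemma \ref{Unmixed} we have
$R/\frb\dten\omega_X=\omega_X/\frb\omega_X$. Since $R/\frb$ has a finite
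projective resolution, we may move it inside the $\RR\!\Hom$, and we find
\[
H^0(R/\frb\dten B)\ =\ \Hom_R\big(N,\ \omega_X/\frb\omega_X\big).
\]
Therefore $g\in\frb*B$ if and only if
$\Tr(gN)\subseteq\frb\omega_X$.

It remains to check that $\Tr(gN)\subseteq\MI{\frac1m\cdot(f)}$. Let $E$
be a prime divisor on a log resolution of $(f)$, with local equation $t$,
and put $a=[\ord_E(f)/m]$. A form $\eta\in N$ is regular along every
divisor over $Z$, and the function $g/t^a$ is regular along each of those
that lie over $E$. The trace of a form that is regular along all the
divisors over $E$ is regular along $E$. Hence
$\Tr(g\eta)=t^a\Tr(g\eta/t^a)$ vanishes to order $\ge a$ along $E$, as
required.
\end{proof}

\section{Applications}

Recall that $X$ has rational singularities if $\RR\mu_*\OO_{X'}=\OO_X$
for a resolution $\mu:X'\to X$. Equivalently, $X$ is normal and
Cohen--Macaulay and $\mu_*\omega_{X'}=\omega_X$. We begin with Theorem B.

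\begin{theorem}\label{Abstract}
Let $X$ be irreducible with rational singularities, $\fra_\bullet$ a
graded family, and $\frb$ an ideal of finite projective dimension with
$\MI{\Vert\fra_\ell\Vert}\subseteq\frb\cdot\omega_X$. Then
$\fra_{m\ell}\subseteq\frb^m$ for all $m\ge1$.
\end{theorem}

\begin{proof}
Let $0\ne f\in\fra_{m\ell}$, and fix a projective resolution
$\mu:X'\to X$. Adjoin an $m$-th root $g$ of $f$ to the function field,
normalize $X'$ in the resulting field, and resolve. We obtain a
generically finite morphism $\rho:Z\to X'$ of smooth varieties. Put
$B=\RR(\mu\rho)_*\OO_Z$. Since
\[
\MI{\tfrac1m\cdot(f)}\ \subseteq\ \MI{\tfrac1m\cdot\fra_{m\ell}}
\ \subseteq\ \MI{\Vert\fra_\ell\Vert},
\]
Proposition \ref{Root} shows that $g\in\frb*B$.

The Jacobian of $\rho$ and the trace give morphisms
\[
\OO_{X'}\ \lra\ \RR\rho_*\OO_Z\ \lra\ \RR\rho_*\omega_{Z/X'}
\ \lra\ \OO_{X'},
\]
whose composition is multiplication by $\deg\rho$. Apply $\RR\mu_*$ and
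divide by the degree. Because the singularities are rational, this
produces $\sigma:B\to R$ with $\sigma(1)=1$. By Lemma
\ref{Multiplicative}, $f\in\frb^m$.
\end{proof}

The first half of Theorem A follows.

\begin{theorem}\label{Rational}
Let $X$ have rational singularities, and let $\frq$ be an ideal of finite
projective dimension whose associated primes have height $\le e$. Then
$\frq^{(me)}\subseteq\frq^m$ for all $m\ge1$.
\end{theorem}

\begin{proof}
We may assume that $X$ is irreducible and that $\frq$ is a non-zero
proper ideal. The symbolic powers form a graded family, so by Theorem
\ref{Abstract} it is enough to prove that
\[
\MI{\tfrac1p\cdot\frq^{(pe)}}\ \subseteq\ \frq\cdot\omega_X
\qquad\text{for all } p\ge1 .
\]
By Lemma \ref{Unmixed}, applied to $B=\omega_X$, this can be checked at
an associated prime $\frp$ of $\frq$. The residue field of $R_\frp$ is
infinite and its dimension is $\le e$. So after shrinking $X$ around
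$\frp$ we may suppose that $\frq$ has a reduction $(x_1,\dots,x_e)$, and
also that $\frq^{(pe)}=\frq^{pe}$.

What is left is Skoda's theorem, whose usual proof applies (compare
\cite{LT}, \cite[\S9.6]{PAG}). On a log resolution with
$\frq\cdot\OO_{X'}=\OO_{X'}(-F)$, the $x_i$ generate $\OO_{X'}(-F)$. They
define an exact Koszul complex with terms
\[
\textstyle\bigwedge^i\CC^e\otimes\OO_{X'}\big(K_{X'}-(e-i)F\big),
\qquad 0\le i\le e .
\]
Since $-F$ is $\mu$-nef, these sheaves have no higher direct images, so
the complex stays exact on $X$. In particular
$\mu_*\OO_{X'}(K_{X'}-eF)\subseteq(x_1,\dots,x_e)\cdot\omega_X$.
\end{proof}

\begin{example}
Let $X\to T$ be a smooth morphism, where $T$ has rational singularities,
and let $Z\subseteq X$ be a closed subscheme flat over $T$. Then $\II_Z$
has finite projective dimension, and the associated points of $Z$ are
those of its generic fibres. So Theorem \ref{Rational} applies to
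$\II_Z$, with $e$ read off from the generic fibres. It also applies to
the ideal of minors of a given size of any matrix of functions on a
variety with rational singularities, provided these minors vanish in the
expected codimension.
\end{example}

\begin{remark}\label{Converse}
Theorem \ref{Abstract} fails on every irreducible normal Cohen--Macaulay
variety whose singularities are not rational. Indeed, suppose that
$\mu_*\omega_{X'}\neq\omega_X$ at a closed point $x$. Let $\frb$ be an
ideal cosupported at $x$ and generated there by a system of parameters.
Then $\omega_X/\frb\omega_X$ is the Matlis dual of $R/\frb$, and the
image of $\mu_*\omega_{X'}$ in it is a proper submodule by Nakayama's
lemma. This image is therefore killed by some $u\notin\frb$. The family
$\fra_k=(u^k)$ satisfies the hypothesis of the theorem with $\ell=1$, but
$\fra_1\not\subseteq\frb$.
\end{remark}

Next we extend the effective Izumi theorem \cite[Theorem 2.6]{ELS}, which
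is the case where $X$ is smooth and $c=1$.

\begin{theorem}\label{Izumi}
Let $X$ be irreducible with Gorenstein rational singularities, let
$\nu:Y\to X$ be a resolution, and let $E\subseteq Y$ be a prime divisor.
Put $a=\ord_E(K_{Y/X})$ and $\fro_k=\nu_*\OO_Y(-kE)$. If $\frb$ is an
ideal of finite projective dimension containing $\fro_c$, where $c\ge1$,
then
\[
\fro_{m(a+c)}\ \subseteq\ \frb^m\qquad\text{for all } m\ge1 .
\]
\end{theorem}

\begin{proof}
Set $\ell=a+c$. Every element of $\fro_{p\ell}$ has order $\ge p\ell$
along $E$, so the forms in $\MI{\Vert\fro_\ell\Vert}$ vanish to order
$\ge\ell$ along $E$. A local generator of $\omega_X$ vanishes there to
order $a$. Hence $\MI{\Vert\fro_\ell\Vert}\subseteq\fro_c\cdot\omega_X$,
and Theorem \ref{Abstract} applies.
\end{proof}

We end the section by showing that finite projective dimension alone
gives no bound in terms of the codimension. The example concerns finite
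sets of points on a smooth surface, and should be compared with
\cite[Example 2.3]{ELS}, where the surface is the plane.

Let $x=(x_1,x_2,x_3)$ and $y=(y_1,y_2,y_3)$ be coordinates on $\PP^5$,
and let $\Delta=x\times y$ be their cross product. The three quadrics
$\Delta_i$ define the Segre threefold $\PP^1\times\PP^2$.

\begin{theorem}\label{Failure}
Fix $N\ge2$, and let $F_1,F_2,F_3\in\CC[x,y]$ be general forms of degree
$d\ge2N-3$. Put
\[
R=\CC[x,y]/(F_1,F_2,F_3),\qquad
\frq=(\Delta_1,\Delta_2,\Delta_3)\subseteq R .
\]
Then $\frq$ is a radical ideal of height two and finite projective
dimension, but $\frq^{(N)}\not\subseteq\frq^2$.
\end{theorem}

\begin{proof}
By Bertini's theorem, $R$ is the coordinate ring of a smooth surface that
meets the Segre threefold transversally in finitely many points. Let
$\frmm$ be its homogeneous maximal ideal. Introduce variables
$T=(T_1,T_2,T_3)$. The part of degree $k$ in $T$ of the Koszul complex on
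$x\cdot T$ and $y\cdot T$ gives a complex
\begin{equation}\label{Resolution}
0\lra R[T]_{k-2}\lra R[T]_{k-1}^{\oplus2}\lra R[T]_k\lra R ,
\end{equation}
whose last map is $T\mapsto\Delta$ and has image $\frq^k$.

We claim that (\ref{Resolution}) resolves $R/\frq^k$. At a prime other
than $\frmm$ some $x_i$ or $y_i$ is a unit. After a change of bases the
two linear forms become $T_1$ and $aT_2+bT_3$, where $\frq=(a,b)$ is
either the unit ideal or a complete intersection of height two. The claim
is clear there. Since (\ref{Resolution}) has length $\le3=\depth R$, it
follows at $\frmm$ as well by the acyclicity lemma of Peskine and Szpiro.
For $k=1$ we find that $R/\frq$ has projective dimension two. It is
therefore Cohen--Macaulay, and being generically reduced it is reduced.

Put $H=H^3_\frmm(R)$. The lower local cohomology of $R$ vanishes, so
(\ref{Resolution}) gives
\begin{equation}\label{Torsion}
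H^0_\frmm(R/\frq^k)\ =\ \big\{\,\theta\in H[T]_{k-2}\ \mid\
(x\cdot T)\,\theta=(y\cdot T)\,\theta=0\,\big\}.
\end{equation}
The derivation $\delta=\sum\Delta_i\,\partial/\partial T_i$ kills
$x\cdot T$ and $y\cdot T$. By Euler's formula, applying $\frac1k\delta$
to the first three terms of (\ref{Resolution}) lifts the inclusion
$\frq^k\subseteq\frq^{k-1}$. Consequently, in terms of (\ref{Torsion}),
the natural map
\begin{equation}\label{Transition}
H^0_\frmm(R/\frq^N)\ \lra\ H^0_\frmm(R/\frq^2)\ \subseteq\ H
\end{equation}
is a non-zero multiple of the substitution
$\theta(T)\mapsto\theta(\Delta)$.

As $R$ is Gorenstein, $H$ is the injective hull of $R/\frmm$. We may
therefore identify it with the space of polynomials in
$\xi=(\xi_1,\xi_2,\xi_3)$ and $\eta=(\eta_1,\eta_2,\eta_3)$ killed by
$F_1,F_2,F_3$, where $x_i$ acts as $\partial/\partial\xi_i$ and $y_i$ as
$\partial/\partial\eta_i$. Consider
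\[
\theta\ =\ \det(\xi,\eta,T)^{N-2}\ =\
\sum_{|\alpha|=N-2}c_\alpha\,(\xi\times\eta)^\alpha\,T^\alpha ,
\]
where the $c_\alpha>0$ are multinomial coefficients. The coefficients of
$\theta$ have degree $2N-4<d$, so they lie in $H$. Moreover $\theta$ is
killed by $x\cdot T$ and $y\cdot T$, because a determinant with two equal
rows vanishes. Finally
\[
\theta(\Delta)\ =\ \sum_\alpha c_\alpha\,P_\alpha(\partial)P_\alpha ,
\qquad P_\alpha=(\xi\times\eta)^\alpha .
\]
For a non-zero real form $P=\sum p_\beta z^\beta$ one has
$P(\partial)P=\sum\beta!\,p_\beta^2>0$. Hence $\theta(\Delta)\neq0$, and
(\ref{Transition}) is non-zero. This means that some $f\notin\frq^2$ lies
in $\frq^N$ away from $\frmm$, and such an $f$ belongs to $\frq^{(N)}$.
\end{proof}

\section{Generalizations}

We now allow arbitrary singularities. The resolution of the cyclic cover
is replaced by its Du Bois complex. Recall from \cite{DuBois} that to a
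variety $Y$ one attaches the complex
$\DB{Y}=\RR\epsilon_*\OO_{Y_\bullet}$, where $\epsilon:Y_\bullet\to Y$ is
a smooth proper hypercover. One says that $Y$ is \emph{Du Bois} if
$\OO_Y\to\DB{Y}$ is an isomorphism. We use the following facts. For a
functorial treatment of the first two see \cite{HJ}.

\begin{itemize}
\item[(a).] The complex $\DB{Y}$ is contravariant in $Y$ and compatible
with restriction to open sets. It is an algebra, and its cohomology in
degree zero is the structure sheaf of the seminormalization of $Y$.

\item[(b).] Let $\pi:Z\to Y$ be proper and an isomorphism over the
complement of a closed subvariety $V$, and put
$E=\pi^{-1}(V)_{\mathrm{red}}$. There is a natural exact triangle
\[
\DB{Y}\ \lra\ \DB{V}\oplus\RR\pi_*\DB{Z}\ \lra\ \RR\pi_*\DB{E}
\ \overset{+1}{\lra}.
\]

\item[(c).] At every point $y\in Y$, closed or not, the maps
$H^i_y(\OO_{Y,y})\to H^i_y(\DB{Y,y})$ are surjective. This is the local
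dual of the injectivity theorem of Kov\'acs and Schwede
\cite[Theorem 3.3]{KS}.

\item[(d).] If a finite group $G$ acts on a quasi-projective variety $Y$,
with quotient $\nu:Y\to Y/G$, then $\DB{Y/G}\cong(\nu_*\DB{Y})^G$.
\end{itemize}

\noindent For smooth $Y$, (d) says that quotient singularities are Du
Bois, which is proved in \cite{DuBois}. The general case follows by
induction on the dimension, on applying (b) to an equivariant resolution
of $Y$ and to its quotient by $G$.

Define an ideal on $X$ by
\[
\frd_X\ =\ \big\{\,\sigma(1)\ \mid\ \sigma:\DB{X}\to\OO_X\,\big\}
\ \subseteq\ \OO_X .
\]
Its formation commutes with localization, and it is the unit ideal on the
Du Bois locus. The second half of Theorem A is thus a special case of the
following statement.

\begin{theorem}\label{DuBois}
Let $X$ be any variety, and let $\frq$ be an ideal of finite projective
dimension whose associated primes have height $\le e$. Then
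\[
\frd_X\cdot\frq^{(me+1)}\ \subseteq\ \frq^m\qquad\text{for all } m\ge1.
\]
\end{theorem}

\noindent Note that the correction factor depends on neither $\frq$ nor
$m$. The part of Skoda's theorem will be played by the next lemma, whose
proof adapts an argument of \cite{MMRS}.

\begin{lemma}\label{BS}
Let $Y=\Spec S$ be a variety, and let $\frc=(x_1,\dots,x_e)\subseteq S$
be an ideal containing a non-zerodivisor. If $g\in S$ and $g^m$ is
integral over $\frc^{me+1}$, then $g$ maps to zero in
$H^0\big(K(x)\otimes\DB{Y}\big)$, where $K(x)$ is the Koszul complex on
the $x_i$.
\end{lemma}

\begin{proof}
Let $\pi:Z\to Y$ be the blow-up of the ideal $\frc\cdot(\frc^e,g)$. It is
surjective, and it is an isomorphism over the complement of the zero set
$V$ of $\frc$. Put $E=\pi^{-1}(V)_{\mathrm{red}}$. The ideals
$\LL=\frc\cdot\OO_Z$ and $\MM=(\frc^e,g)\cdot\OO_Z$ are invertible. Since
$g$ is integral over $\frc^e$, we have $\MM^{k+1}=\LL^e\MM^k$ for some
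$k$, and so $\MM=\LL^e$. Thus locally $g=t^eg'$, where $t$ generates
$\LL$ and $g'$ is regular. By hypothesis $(g')^m$ is integral over $(t)$,
so $g'$ vanishes on $E$. In other words,
\[
g\ \in\ H^0\big(Z,\ \II_E\cdot\LL^e\big).
\]

The sheaves $\bigwedge^i\CC^e\otimes\II_E\LL^{e-i}$, for $0\le i\le e$,
form a subcomplex of $K(x)\otimes\II_E$. This subcomplex is exact,
because the $x_i$ generate the invertible sheaf $\LL$, and $g$ is a
section of its term of degree zero. Hence $g$ maps to zero in
\[
H^0\big(Z,\ K(x)\otimes\II_E\big)\ =\
H^0\big(K(x)\otimes\RR\pi_*\II_E\big).
\]

The composition $\II_E\to\DB{Z}\to\DB{E}$ is zero. So by (b), the
morphism $\RR\pi_*\II_E\to\DB{V}\oplus\RR\pi_*\DB{Z}$ which is zero on
the first factor and natural on the second lifts to a morphism
$\varphi:\RR\pi_*\II_E\to\DB{Y}$. The elements $\varphi(g)$ and $g$ of
$H^0(\DB{Y})$ have the same image in $H^0(Z,\DB{Z})$. By (a) and the
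surjectivity of $\pi$ they are equal. Applying $\varphi$ to the vanishing
just obtained proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DuBois}]
We may assume that $X=\Spec R$ is connected and that $\frq$ is a non-zero
proper ideal. The Euler characteristic of a finite projective resolution
of $R/\frq$ is constant on $X$. As $R$ is reduced, it follows that $\frq$
is the unit ideal at every generic point. So $\frq$ contains a
non-zerodivisor, and $\frq^{(me+1)}$ is generated by non-zerodivisors.
Let $f$ be one of these, and put
\[
S=R[g]/(g^m-f),\qquad Y=\Spec S .
\]
The ring $S$ is free over $R$ and generically \'etale, hence reduced. Let
$B$ denote the algebra $\DB{Y}$, viewed as a complex over $R$.

For a prime $\frp\subseteq R$, apply (c) at each of the points of $Y$
over $\frp$. It shows that $H^i_\frp(B_\frp)$ is a quotient of
$H^i_\frp(S_\frp)=H^i_\frp(R_\frp)^{\oplus m}$. Therefore $B$ is deep.

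We claim that $g\in\frq*B$. By Lemma \ref{Unmixed} we may check this near
an associated prime of $\frq$. After shrinking $X$ around that prime, we
have $f\in\frq^{me+1}$, and $\frq$ has a reduction
$\frc=(x_1,\dots,x_e)$. Then $g^m=f$ is integral over $\frc^{me+1}$, and
$\frc S$ contains a non-zerodivisor. By Lemma \ref{BS}, $g$ maps to zero
in $H^0(K(x)\otimes B)$. The morphism $R\to R/\frq$ factors through the
Koszul complex of the $x_i$ over $R$, so $g$ maps to zero in
$H^0(R/\frq\dten B)$. This is the claim.

Finally, $X$ is the quotient of $Y$ by the group of $m$-th roots of
unity. By (d), averaging over this group gives a morphism $B\to\DB{X}$
taking $1$ to $1$. Hence every $c\in\frd_X$ has the form $\sigma(1)$ for
some $\sigma:B\to R$, and Lemma \ref{Multiplicative} gives
$cf\in\frq^m$.
\end{proof}

\begin{example}
Let $W\subseteq\PP^5$ be a smooth complete intersection of three
quadrics. The cone over this K3 surface is log canonical, hence Du Bois.
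Suppose that the maximal minors of a homogeneous $k\times(k+1)$ matrix
cut out a finite reduced set on $W$. They generate its ideal $I$ in the
homogeneous coordinate ring of $W$, and $I$ has finite projective
dimension by the Hilbert--Burch theorem. So a form on $W$ with
multiplicity $\ge2m+1$ at each of the points lies in $I^m$. By Theorem
\ref{Failure} this becomes false, already for $k=m=2$, when the quadrics
are replaced by general forms of degree seven.
\end{example}

\begin{remark}
At the end of \cite{ELS} the authors ask how their method is related to
that of \cite{HH}. The proof of Theorem \ref{DuBois} can be compared with
the latter step by step. In characteristic $p$, an element
$f\in\frq^{(me+1)}$ satisfies $f^{[q/m]}\in\frq^{[q]}$ at the associated
primes of $\frq$, for $q$ a large power of $p$. The role of this
pigeonhole estimate is played here by Lemma \ref{BS}. Finite projective
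dimension ensures that the Frobenius power $\frq^{[q]}$ has no new
associated primes, which corresponds to Lemma \ref{Unmixed} together with
(c). One concludes that $f^q\in(\frq^m)^{[q]}$, and a Frobenius
splitting, if there is one, then takes the place of $\sigma$. The Du Bois
complex thus stands in for the perfection of a ring, in keeping with the
analogy developed in \cite{BSTakagi}. But Du Bois varieties need not be
Frobenius split modulo any large prime, and for log canonical varieties
the existence of infinitely many such primes is only conjectured. The
argument in characteristic zero requires no such primes.
\end{remark}

\end{document}
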